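\documentclass[english]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\newtheorem*{assC}{Assumption C}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Err}{Err}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hw}{\hat{w}_\lambda}
\newcommand{\ntr}[1]{\langle #1\rangle}
\newcommand{\as}{\to_{a.s.}}

\begin{document}

\title{A Short Proof of the Dobriban--Wager Formulas:\\
Ridge Regression and Discriminant Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
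We give a short, self-contained proof of the formulas of Dobriban and Wager for the limiting predictive risk of ridge regression and regularized discriminant analysis, when $p/n\to\gamma\in(0,\infty)$ and the features have a general covariance. Both formulas come from one lemma, which exchanges the sample covariance for the population covariance inside a trace. Four substitutions in this lemma give the Marchenko--Pastur theorem and every trace limit that is needed. We assume no result from random matrix theory and never differentiate a limit. The hypotheses also become weaker: any moment of order above four replaces the twelfth, and in classification the covariance may be singular and the midpoint of the class means is unrestricted.
\end{abstract}

\section{Introduction}

Consider a linear prediction rule fitted with a ridge penalty $\lambda>0$ to $n$ observations of $p$ correlated features. The rule is built from the sample covariance $\hS$, through the resolvent $R=(\hS+\lambda I)^{-1}$, but its error on new data is measured by the population covariance $\Sigma$. When $p$ is comparable to $n$, these two matrices are not close, and in general they do not commute.

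\citet{dw} found the limiting error of two such rules, ridge regression and regularized discriminant analysis (RDA), in a random effects model. The difficulty in their two main theorems is to evaluate
\begin{equation}\label{eq:three}
\ntr{R\Sigma},\qquad \ntr{R^2\Sigma},\qquad \ntr{R\Sigma R\Sigma},
\qquad\text{where }\ \ntr{A}:=n^{-1}\tr A.
\end{equation}
Their proof starts from the Marchenko--Pastur theorem and brings in a different tool for each trace. The first is quoted from \citet{lp}. The second follows from the first by Vitali's theorem on analytic functions. The third combines a limit in probability from \citet{chen} with a variance bound from \citet{hachem}.

The aim of this paper is to replace all of these inputs, the Marchenko--Pastur theorem included, by a single leave-one-out computation at a real value of $\lambda$. The most advanced result that we quote is Burkholder's martingale inequality.

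\subsection{Overview of Results}

Let $u=1-\ntr{R\hS}$. This number can be computed from the data: it is the fraction of the $n$ degrees of freedom that the ridge fit leaves unused. Our one computation is the following, stated formally as Lemma \ref{lem:exchange}.

\begin{theorem*}[informal statement]
For any deterministic matrix $D$ of bounded norm,
\[
\ntr{DR\,\hS}\approx u\,\ntr{DR\,\Sigma}
\qquad\text{and}\qquad
\ntr{RDR\,\hS}\approx u^2\,\ntr{RDR\,\Sigma}.
\]
\end{theorem*}

The reason is that putting an observation $x_i$ into the sample shrinks the vector $Rx_i$ by a scalar $u_i$. These scalars are nearly equal, and their average is exactly $u$. A form in which $Rx_i$ occurs twice is shrunk twice, so the second relation costs no more than the first. Everything else about random matrices is obtained by choosing $D$:

\begin{center}
\begin{tabular}{llll}
Factor & $D$ & Gives & Replaces\\ \hline
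$u$ & $(t\Sigma+\lambda I)^{-1}$ & the limit $t$ of $u$ & \citet{silverstein}\\
$u$ & $I$ & $\ntr{R\Sigma}$ & \citet{lp}\\
$u^2$ & $I$ & $\ntr{R^2\Sigma}$ & Vitali's theorem\\
$u^2$ & $\Sigma$ & $\ntr{R\Sigma R\Sigma}$ & \citet{chen},\\
 & & & \citet{hachem}
\end{tabular}
\end{center}

From these limits we deduce Theorems 2.1 and 3.1 of \citet{dw} in full, with almost sure convergence, along with their extension to unequal class sizes. The statistical steps also get shorter. The optimality of $\lambda^*=\gamma/\alpha^2$ for ridge regression, originally proved by a Bayesian argument and equicontinuity, follows from a scalar Cauchy--Schwarz inequality. For RDA, one bound on quadratic forms handles all the error terms together, and the midpoint of the class means cancels before anything is estimated.

\subsection{A First Example}

Take $\Sigma=I$ and $p=n$. Then $u=\lambda\ntr{R}$, and the first relation with $D=I$ reads $1-u\approx u^2/\lambda$. We will see that, for signal strength $\alpha^2$, the best penalty in this case is $\lambda=\alpha^{-2}$, and that the resulting risk $r$ is the limit of $1/u$. Hence $r^2-r=\alpha^2$, which gives the known value $r=(1+\sqrt{1+4\alpha^2})/2$. For general $\Sigma$ the limit of $u$ has no closed form, but the optimal risk is still its reciprocal.

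\subsection{Related Work}

We do not claim either trace relation as new. The first, with its leave-one-out proof, is the classical opening step in the study of sample covariance matrices \citep{silverstein,baizhou}, and the case $D=I$ is Lemma 2 of \citet{lp}. Comparing $R$ with a resolvent of $\Sigma$ is equally classical. \citet{yaskov} gives a short proof of the Marchenko--Pastur theorem for isotropic data, and \citet{bg} gives a short proof of the Ledoit--P\'ech\'e formula for Gaussian data, with convergence in probability.

The closest work is that of \citet{sd}. Their Lemma 3.1 is the second relation, with two complex spectral parameters and with $u$ replaced by the solution of the Marchenko--Pastur equation. Its almost sure version assumes eight moments. Their error bounds are much finer than ours, and their development rests on estimates for averages of dependent quadratic forms and on a convergence rate for the empirical Stieltjes transform.

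Our contribution is a complete route to the risk formulas that avoids this machinery. As long as the factor $u$ is left random, the exchange can be made one observation at a time, and the errors can be added by the triangle inequality. The limit of $u$ is then an output of the same lemma, where a sign condition takes the place of a stability analysis. Other approaches to the two risk formulas are discussed in Sections \ref{sec:ridge_review} and \ref{sec:rda_review}.

\subsection{Basics and Notation}

We write $\|A\|$ for the operator norm of a matrix and $\|U\|_q=(\E|U|^q)^{1/q}$ for a random variable. The letter $C$ denotes constants that do not depend on $n$ or on the index $i$ of an observation.

\begin{assA}[high-dimensional asymptotics]
There are constants $q>2$ and $B<\infty$ such that:
\begin{enumerate}
\item $X=Z\Sigma^{1/2}$, where the $n\times p$ matrix $Z$ has independent entries with mean $0$, variance $1$ and $\E|Z_{ij}|^{2q}\le C$, and $\Sigma$ is deterministic and positive semidefinite with $\|\Sigma\|\le B$.
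\item $\gamma_p:=p/n\to\gamma\in(0,\infty)$ as $n\to\infty$.
\item The eigenvalue distribution $F_\Sigma$ of $\Sigma$ converges weakly to a law $H$.
\end{enumerate}
\end{assA}

The ridge theorem of \citet{dw} assumes this with $q=6$ and identically distributed entries. Let $x_i^\top$ be the rows of $X$, and for fixed $\lambda>0$ put
\begin{equation}\label{eq:u}
\hS=\frac1n\sum_{i=1}^n x_ix_i^\top,\quad R=(\hS+\lambda I)^{-1},\quad
u=1-\ntr{R\hS}=1-\gamma_p+\lambda\ntr{R}.
\end{equation}
We use one notion of approximation throughout:
\[
U\approx V\quad\text{means}\quad \|U-V\|_q\le Cn^{-1/2}.
\]
By the triangle inequality, this relation is transitive and can be averaged over $i$. It is preserved by Lipschitz maps and by multiplication with uniformly bounded random variables. Since $\sum_n n^{-q/2}<\infty$, Markov's inequality and the Borel--Cantelli lemma show that $U\approx V$ implies $U-V\as0$.

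The next three statements are proved in the supplement. The first is a standard moment bound \citep{whittle}, the second is the main step, and the third is a consequence of the second.

\begin{lemma}[quadratic forms]\label{lem:quad}
Let $\zeta\in\RR^d$, $d\le Cn$, have independent coordinates with mean $0$, variance $1$ and $\E|\zeta_j|^{2q}\le C$. If $A$ is a $d\times d$ matrix independent of $\zeta$ with $\|A\|\le C$, then $n^{-1}\zeta^\top A\zeta\approx\ntr{A}$.
\end{lemma}

\begin{lemma}[exchange]\label{lem:exchange}
Suppose parts 1 and 2 of Assumption A hold, and let $D$ be deterministic with $\|D\|\le C$. Then
\[
\ntr{A\hS}\approx u^k\ntr{A\Sigma}
\]
for $A=DR$ with $k=1$, and for $A=RDR$ with $k=2$.
\end{lemma}

\begin{theorem}[\citealp{mp,silverstein}]\label{thm:mp}
Under Assumption A, the eigenvalue distribution $F_{\hS}$ converges weakly, almost surely, to a law $F$ that depends only on $H$ and $\gamma$. The limit of $u$ is positive, and $F\ne\delta_0$ if $H\ne\delta_0$.
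\end{theorem}

The Stieltjes transform of $F$ and its companion are
\[
m(z)=\int\frac{dF(s)}{s-z},\qquad v(z)=\gamma m(z)-\frac{1-\gamma}{z}.
\]
We abbreviate the values of $m$, $v$ and $dv/dz$ at $z=-\lambda$ to $m$, $v$ and $v'$. As in \citet{dw}, let
\[
\tau=\lambda mv,\qquad
\eta=\frac{v-\lambda v'}{\gamma}=\int\frac{s\,dF(s)}{(s+\lambda)^2},\qquad
\xi=\frac{v'}{v^2}-1 .
\]
Weak convergence of $F_{\hS}$ and \eqref{eq:u} give the limits that do not involve $\Sigma$:
\begin{equation}\label{eq:plain}
p^{-1}\tr R\as m,\qquad u\as\lambda v>0,\qquad \ntr{R^2\hS}\as\gamma\eta .
\end{equation}
Lemma \ref{lem:exchange} turns them into limits for the traces in \eqref{eq:three}.

\begin{corollary}\label{cor:traces}
Under Assumption A, almost surely,
\[
\ntr{R\Sigma}\to\frac1{\lambda v}-1,\quad
\ntr{R^2\Sigma}\to\frac{\gamma\eta}{(\lambda v)^2},\quad
\ntr{R\Sigma R\hS}\to\xi,\quad
\ntr{R\Sigma R\Sigma}\to\frac{\xi}{(\lambda v)^2}.
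\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:exchange} with $A=R$ and $A=R^2$ gives $1-u\approx u\ntr{R\Sigma}$ and $\ntr{R^2\hS}\approx u^2\ntr{R^2\Sigma}$. With \eqref{eq:plain}, these yield the first two limits. Since $R\hS=I-\lambda R$,
\[
\ntr{R\Sigma R\hS}=\ntr{R\Sigma}-\lambda\ntr{R^2\Sigma}
\as\frac1{\lambda v}-1-\frac{v-\lambda v'}{\lambda v^2}=\xi .
\]
Lemma \ref{lem:exchange} with $A=R\Sigma R$ now gives the last limit.
\end{proof}

\section{Predictive Risk of Ridge Regression}

In the linear model $Y=Xw+\varepsilon$, the ridge estimator is $\hw=n^{-1}RX^\top Y$. Its predictive risk is $r_\lambda(X)=\E[(y-\hw^\top x)^2\mid X]$, where $(x,y)$ is a new observation from the same model.

\begin{assB}[random regression coefficients]
The vector $w$ has mean $0$ and covariance $\alpha^2p^{-1}I$, with $\alpha>0$. The noise terms are independent, with mean $0$ and variance $1$. The features, the noise and $w$ are independent.
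\end{assB}

\begin{theorem}[\citealp{dw}, Theorem 2.1]\label{thm:ridge}
Under Assumptions A and B, let $\lambda_p^*=\gamma_p/\alpha^2$ and $\lambda^*=\gamma/\alpha^2$.
\begin{enumerate}
\item At the penalty $\lambda_p^*$,
\[
r_{\lambda_p^*}(X)=1+\frac{\gamma_p}{p}\tr\big(\Sigma(\hS+\lambda_p^*I)^{-1}\big)
\as\frac{1}{\lambda^*v(-\lambda^*)}.
\]
\item For every $\lambda>0$,
\[
r_\lambda(X)\as\mathcal R_\lambda:=\frac1{\lambda v}
\left\{1+\Big(\frac{\lambda\alpha^2}{\gamma}-1\Big)\Big(1-\frac{\lambda v'}{v}\Big)\right\},
\]
and $\mathcal R_\lambda$ is minimized at $\lambda=\lambda^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $r_\lambda(X)=1+\E[(\hw-w)^\top\Sigma(\hw-w)\mid X]$ and $\hw-w=-\lambda Rw+n^{-1}RX^\top\varepsilon$. Therefore
\begin{equation}\label{eq:risk}
r_\lambda(X)=1+\frac{\lambda^2}{\lambda_p^*}\ntr{R^2\Sigma}+\ntr{R\Sigma R\hS}
=1+\ntr{f_\lambda(\hS)\Sigma},
\end{equation}
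where $f_\lambda(s)=(s+\lambda^2/\lambda_p^*)/(s+\lambda)^2$. By Corollary \ref{cor:traces},
\[
r_\lambda(X)\as\frac{v-\lambda v'}{\lambda^*v^2}+\frac{v'}{v^2}=\mathcal R_\lambda .
\]

At $\lambda=\lambda_p^*$ we have $f_\lambda(s)=1/(s+\lambda_p^*)$, which is the identity in part 1. Replacing $\lambda_p^*$ by $\lambda^*$ changes the resolvent by at most $|1/\lambda_p^*-1/\lambda^*|\to0$ in norm. The first limit of Corollary \ref{cor:traces} thus gives $r_{\lambda_p^*}(X)\as1/(\lambda^*v(-\lambda^*))=\mathcal R_{\lambda^*}$.

Finally, $(s+\lambda)^2\le(s+\lambda^2/\lambda_p^*)(s+\lambda_p^*)$ for $s\ge0$ by Cauchy--Schwarz, so $f_\lambda\ge f_{\lambda_p^*}$. As $\Sigma$ is positive semidefinite, \eqref{eq:risk} gives $r_\lambda(X)\ge r_{\lambda_p^*}(X)$ for every $X$. In the limit, $\mathcal R_\lambda\ge\mathcal R_{\lambda^*}$.
\end{proof}

\subsection{Related Work for Ridge Regression}\label{sec:ridge_review}

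The decomposition \eqref{eq:risk} is the one used by \citet{dw}. Later derivations of the risk commonly start from a deterministic equivalent for $R$, such as that of \citet{rm}, and differentiate it in a complex parameter; see \citet{hastie} and the calculus of \citet{ds}. That method also handles a fixed vector $w$, which we do not attempt. The factor $u^2$ is the denominator of generalized cross-validation \citep{gcv}, and the case $k=2$ of Lemma \ref{lem:exchange} is closely related to the consistency of that procedure, established by \citet{patil}.

\section{Regularized Discriminant Analysis}

We turn to classification with labels $y\in\{\pm1\}$ and features $x\sim\mathcal N(\mu_y,\Sigma)$. The training set has $n_+$ and $n_-$ examples from the two classes, with $n=n_++n_-$ and class averages $\hat\mu_\pm$. Put
\[
\hat\delta=\frac{\hat\mu_+-\hat\mu_-}{2},\qquad
\hat\mu=\frac{\hat\mu_++\hat\mu_-}{2},\qquad
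\hS_c=\frac1{n-2}\sum_{i=1}^n(x_i-\hat\mu_{y_i})(x_i-\hat\mu_{y_i})^\top .
\]
In this section $R=(\hS_c+\lambda I)^{-1}$ and $\hw=R\hat\delta$. RDA predicts $\sign(\hw^\top(x-\hat\mu)+c)$, where $c$ is a fixed intercept. We write $\Err(\hw)$ for its probability of error, given the class means and the training data, on a new example whose label is $\pm1$ with probability $\pi_\pm$. The standard normal distribution function is $\Phi$.

\subsection{High-Dimensional Asymptotics}

\begin{assC}[random class means]
The means are $\mu_\pm=\bar\mu\pm\delta$, where $\bar\mu$ is arbitrary. The coordinates of $\delta$ are independent, with mean $0$, variance $\alpha^2/p>0$ and $\E|\sqrt p\,\delta_j|^{2q}\le C$ for some $q>2$. The deviations $x_i-\mu_{y_i}$ are independent of the means.
\end{assC}

\begin{theorem}[\citealp{dw}, Theorem 3.1]\label{thm:rda}
Suppose that Assumption C and parts 2 and 3 of Assumption A hold, with $\|\Sigma\|\le B$ and $H\ne\delta_0$. If $n_+=n_-$, $\pi_+=\pi_-$ and $c=0$, then for every $\lambda>0$,
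\[
\Err(\hw)\as\Phi(-\Theta),\qquad \Theta=\frac{\alpha^2\tau}{\sqrt{\alpha^2\eta+\xi}} .
\]
\end{theorem}

The original statement also restricts the growth of $\|\bar\mu\|$, and bounds the eigenvalues of $\Sigma$ away from zero, which implies $H\ne\delta_0$. Unequal class sizes take no extra work, so we prove the following extension at the same time.

\begin{theorem}\label{thm:unequal}
In Theorem \ref{thm:rda}, allow any $\pi_\pm$ and $c$, and let $p/n_\pm\to\gamma_\pm\in(0,\infty)$. Then\footnote{This is Theorem 3.2 of \citet{dw}, with $c$ scaled as in their proof. In the arXiv statement the margins have the opposite sign, and the second term of $Q$ lacks the factor $1/\gamma$. The form given here is the one consistent with Theorem \ref{thm:rda}.}
\[
\Err(\hw)\as\pi_+\Phi\Big(-\frac{\alpha^2m+\beta}{\sqrt Q}\Big)
+\pi_-\Phi\Big(-\frac{\alpha^2m-\beta}{\sqrt Q}\Big),
\]
where
\[
\beta=c+\frac{\gamma_--\gamma_+}{4\gamma}\Big(\frac1{\lambda v}-1\Big),\qquad
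Q=\frac1{(\lambda v)^2}\Big(\alpha^2\eta+\frac{\gamma_++\gamma_-}{4\gamma}\,\xi\Big).
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:rda} and \ref{thm:unequal}]
Write $x_i=\mu_{y_i}+\Sigma^{1/2}z_i$ with $z_i$ standard normal. Within each class, recombine the $z_i$ by an orthogonal matrix whose first row is constant. This gives the usual representation
\[
\hS_c=\frac{\Sigma^{1/2}Z^\top Z\Sigma^{1/2}}{n-2},\qquad
\hat\mu_\pm=\mu_\pm+2e_\pm,\qquad e_\pm=\frac{\Sigma^{1/2}g_\pm}{2\sqrt{n_\pm}},
\]
where $Z\in\RR^{(n-2)\times p}$ and $g_\pm\in\RR^p$ have standard normal entries, independent of each other and of $\delta$. So $\hS_c$ satisfies Assumption A with $n-2$ observations, and \eqref{eq:plain} and Corollary \ref{cor:traces} apply to it.

We have $\hw=R(\delta+e_+-e_-)$ and $\mu_\pm-\hat\mu=\pm\delta-(e_++e_-)$, neither of which involves $\bar\mu$. The score of a new example from class $\pm1$ is therefore normal with mean $\pm\hw^\top\delta+\hat\beta$ and variance $\hat Q$, where
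\[
\hat\beta=c-\hw^\top(e_++e_-),\qquad \hat Q=\hw^\top\Sigma\hw .
\]
Whenever $\hat Q>0$, it follows that
\begin{equation}\label{eq:err}
\Err(\hw)=\pi_+\Phi\Big(-\frac{\hw^\top\delta+\hat\beta}{\hat Q^{1/2}}\Big)
+\pi_-\Phi\Big(-\frac{\hw^\top\delta-\hat\beta}{\hat Q^{1/2}}\Big).
\end{equation}

Now let $\zeta=(\sqrt p\,\delta/\alpha,\,g_+,\,g_-)\in\RR^{3p}$. Each of $\delta$, $e_+$ and $e_-$ is the image of $\zeta/\sqrt n$ under a deterministic matrix of bounded norm. Hence each of $\hw^\top\delta$, $\hat\beta-c$ and $\hat Q$ has the form $n^{-1}\zeta^\top A\zeta$, where $A$ depends only on $Z$ and $\|A\|\le C$. By Lemma \ref{lem:quad}, each can be replaced by its conditional mean given $Z$, in which the cross terms vanish:
\begin{align*}
\hw^\top\delta&\approx\frac{\alpha^2}{p}\tr R\as\alpha^2m,\\
\hat\beta&\approx c+\Big(\frac1{4n_-}-\frac1{4n_+}\Big)\tr(R\Sigma)\as\beta,\\
\hat Q&\approx\frac{\alpha^2}{p}\tr(R^2\Sigma)
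+\Big(\frac1{4n_+}+\frac1{4n_-}\Big)\tr(R\Sigma R\Sigma)\as Q .
\end{align*}
Here $\eta>0$ because $F\ne\delta_0$, and $\xi\ge0$ as a limit of nonnegative traces. So $Q>0$, and passing to the limit in \eqref{eq:err} proves Theorem \ref{thm:unequal}. In Theorem \ref{thm:rda} we have $\gamma_\pm=2\gamma$ and $c=0$, so that $\beta=0$ and $\alpha^2m/\sqrt Q=\Theta$.
\end{proof}

\subsection{The Geometry of RDA}

The same limits give the angle between $\hw$ and the Bayes direction $w^*=\Sigma^{-1}\delta$. In the setting of Theorem \ref{thm:rda}, suppose that $\|\Sigma^{-1}\|\le C$. Lemma \ref{lem:quad} gives $\delta^\top\Sigma^{-1}\delta\as\Delta^2:=\alpha^2\int s^{-1}dH(s)$. The cosine of the angle in the inner product defined by $\Sigma$ therefore has the limit found by \citet{dw}:
\[
\cos_\Sigma(\hw,w^*)=\frac{\hw^\top\delta}{(\hat Q\;\delta^\top\Sigma^{-1}\delta)^{1/2}}\as\frac{\Theta}{\Delta}.
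\]

\subsection{Literature Review for RDA}\label{sec:rda_review}

The high-dimensional analysis of RDA goes back to \citet{serdobolskii}. The reduction of the error rate to the traces \eqref{eq:three} follows \citet{dw}, who estimate the cross terms separately and compare $\hS_c$ with an uncentered covariance matrix. Besides \citet{chen}, the trace $\ntr{R\Sigma R\Sigma}$ was evaluated by \citet{wptz}. They obtain it from the limiting spectrum of a second random matrix, $\Sigma^{-1/2}(\hS+\lambda I)\Sigma^{-1/2}$, through the derivative of its Stieltjes transform. \citet{wj} build on that work and on \citet{ek} to treat deterministic class means, with convergence in probability.

{\small
\begin{thebibliography}{99}

\bibitem[Bai and Zhou(2008)]{baizhou}
Z.~Bai and W.~Zhou. Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica}, 18:425--442, 2008.

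\bibitem[Benaych-Georges(2022)]{bg}
F.~Benaych-Georges. A short proof of Ledoit--P\'ech\'e's RIE formula for covariance matrices. arXiv:2201.05690, 2022.

\bibitem[Burkholder(1973)]{burkholder}
D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem[Chen et~al.(2011)]{chen}
L.~S. Chen, D.~Paul, R.~L. Prentice, and P.~Wang. A regularized Hotelling's $T^2$ test for pathway analysis in proteomic studies. \emph{J. Amer. Statist. Assoc.}, 106(496), 2011.

\bibitem[Dobriban and Sheng(2021)]{ds}
E.~Dobriban and Y.~Sheng. Distributed linear regression by averaging. \emph{Ann. Statist.}, 49(2), 2021.

\bibitem[Dobriban and Wager(2018)]{dw}
E.~Dobriban and S.~Wager. High-dimensional asymptotics of prediction: Ridge regression and classification. \emph{Ann. Statist.}, 46:247--279, 2018. Theorem numbers and comments on the proofs refer to arXiv:1507.03003.

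\bibitem[El~Karoui and K\"osters(2011)]{ek}
N.~El~Karoui and H.~K\"osters. Geometric sensitivity of random matrix results: consequences for shrinkage estimators of covariance and related statistical methods. arXiv:1105.1404, 2011.

\bibitem[Golub et~al.(1979)]{gcv}
G.~H. Golub, M.~Heath, and G.~Wahba. Generalized cross-validation as a method for choosing a good ridge parameter. \emph{Technometrics}, 21:215--223, 1979.

\bibitem[Hachem et~al.(2008)]{hachem}
W.~Hachem, O.~Khorunzhiy, P.~Loubaton, J.~Najim, and L.~Pastur. A new approach for mutual information analysis of large dimensional multi-antenna channels. \emph{IEEE Trans. Inform. Theory}, 54:3987--4004, 2008.

\bibitem[Hastie et~al.(2022)]{hastie}
T.~Hastie, A.~Montanari, S.~Rosset, and R.~J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. \emph{Ann. Statist.}, 50(2), 2022.

\bibitem[Ledoit and P\'ech\'e(2011)]{lp}
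O.~Ledoit and S.~P\'ech\'e. Eigenvectors of some large sample covariance matrix ensembles. \emph{Probab. Theory Related Fields}, 151:233--264, 2011.

\bibitem[Marchenko and Pastur(1967)]{mp}
V.~A. Marchenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Mat. Sb.}, 114:507--536, 1967.

\bibitem[Patil et~al.(2021)]{patil}
P.~Patil, Y.~Wei, A.~Rinaldo, and R.~J. Tibshirani. Uniform consistency of cross-validation estimators for high-dimensional ridge regression. In \emph{AISTATS}, PMLR 130:3178--3186, 2021.

\bibitem[Rubio and Mestre(2011)]{rm}
F.~Rubio and X.~Mestre. Spectral convergence for a general class of random matrices. \emph{Statist. Probab. Lett.}, 81:592--602, 2011.

\bibitem[Serdobolskii(1983)]{serdobolskii}
V.~I. Serdobolskii. On minimum error probability in discriminant analysis. \emph{Dokl. Akad. Nauk SSSR}, 27:720--725, 1983.

\bibitem[Silverstein(1995)]{silverstein}
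J.~W. Silverstein. Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.}, 55:331--339, 1995.

\bibitem[Stark and D\"ornemann(2026)]{sd}
T.~Stark and N.~D\"ornemann. Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087, 2026.

\bibitem[Wang and Jiang(2018)]{wj}
C.~Wang and B.~Jiang. On the dimension effect of regularized linear discriminant analysis. \emph{Electron. J. Stat.}, 12:2709--2742, 2018.

\bibitem[Wang et~al.(2015)]{wptz}
C.~Wang, G.~Pan, T.~Tong, and L.~Zhu. Shrinkage estimation of large dimensional precision matrix using random matrix theory. \emph{Statist. Sinica}, 25:993--1008, 2015.

\bibitem[Whittle(1960)]{whittle}
P.~Whittle. Bounds for the moments of linear and quadratic forms in independent variables. \emph{Theory Probab. Appl.}, 5:302--305, 1960.

\bibitem[Yaskov(2015)]{yaskov}
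P.~Yaskov. A short proof of the Marchenko--Pastur theorem. arXiv:1506.04922, 2015.

\end{thebibliography}
}

\section{Supplement}

It remains to prove Lemma \ref{lem:quad}, Lemma \ref{lem:exchange} and Theorem \ref{thm:mp}. We take them in this order, since each is used for the next.

\subsection{Proof of Lemma \ref{lem:quad}}

For martingale differences $d_j$ and $q\ge2$, the inequality of \citet{burkholder} states that $\|\sum_j d_j\|_q^2\le C_q\|\sum_j d_j^2\|_{q/2}$. By the triangle inequality,
\begin{equation}\label{eq:burk}
\Big\|\sum_jd_j\Big\|_q^2\le C_q\sum_j\|d_j\|_q^2 .
\end{equation}
Condition on $A=(a_{jl})$. Then $\zeta^\top A\zeta-\tr A$ is the sum of the martingale differences
\[
d_j=a_{jj}(\zeta_j^2-1)+\zeta_j\sum_{l<j}(a_{jl}+a_{lj})\zeta_l .
\]
The inner sum is independent of $\zeta_j$, and applying \eqref{eq:burk} to it gives $\|d_j\|_q^2\le C\sum_{l\le j}(a_{jl}^2+a_{lj}^2)$. A second application gives
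\[
\|\zeta^\top A\zeta-\tr A\|_q^2\le C\sum_{j,l}a_{jl}^2\le Cd\,\|A\|^2\le Cn .
\]
The bound is uniform in $A$, so it also holds unconditionally. \qed

\subsection{Proof of Lemma \ref{lem:exchange}}

Let $R_i=(\hS-n^{-1}x_ix_i^\top+\lambda I)^{-1}$. This matrix is independent of $x_i$, and $\|R\|,\|R_i\|\le1/\lambda$. Applying the identity $R_i-R=n^{-1}Rx_ix_i^\top R_i$ to $x_i$ gives
\begin{equation}\label{eq:shrink}
Rx_i=u_iR_ix_i,\qquad u_i=\frac1{1+n^{-1}x_i^\top R_ix_i}\in(0,1].
\end{equation}
In particular $n^{-1}x_i^\top Rx_i=1-u_i$, so $u$ is the average of the $u_i$.

Let $A_i$ be the matrix $A$ with $R$ replaced by $R_i$. Since $R_i-R$ has rank at most one, $A_i-A$ has rank at most two. It also has bounded norm, so $|\ntr{A_i\Sigma}-\ntr{A\Sigma}|\le C/n$. Lemma \ref{lem:quad}, applied to the $i$th row of $Z$ and the matrix $\Sigma^{1/2}A_i\Sigma^{1/2}$, therefore gives
\begin{equation}\label{eq:loo}
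n^{-1}x_i^\top A_ix_i\approx\ntr{A\Sigma}.
\end{equation}
The map $s\mapsto1/(1+s)$ is Lipschitz on $[0,\infty)$, so the case $A=R$ shows that $u_i\approx1/(1+\ntr{R\Sigma})$. Averaging over $i$ shows the same for $u$, and hence $u_i\approx u$.

For either choice of $A$, the quantities $u_i$, $u$ and $\ntr{A\Sigma}$ are uniformly bounded. Thus \eqref{eq:shrink} and \eqref{eq:loo} give
\[
n^{-1}x_i^\top Ax_i=u_i^k\,n^{-1}x_i^\top A_ix_i\approx u_i^k\ntr{A\Sigma}\approx u^k\ntr{A\Sigma}.
\]
The average of the left side over $i$ is $\ntr{A\hS}$. \qed

\subsection{Proof of Theorem \ref{thm:mp}}

Let $t\in(0,1]$ be the solution of
\[
t=1-\gamma+\gamma\int\frac{\lambda\,dH(s)}{\lambda+ts}.
\]
It exists and is unique because the right side is continuous and nonincreasing in $t\ge0$, and equals $1$ at $t=0$. Lemma \ref{lem:exchange} with $k=1$ and $D=(t\Sigma+\lambda I)^{-1}$ gives
\[
\ntr{D}=\ntr{DR(\hS+\lambda I)}\approx\ntr{DR(u\Sigma+\lambda I)}=\ntr{R}+(u-t)\ntr{DR\Sigma}.
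\]
Multiplying by $\lambda$ and using \eqref{eq:u}, we obtain
\[
1-\gamma_p+\lambda\ntr{D}-t\approx(u-t)\big(1+\lambda\ntr{DR\Sigma}\big).
\]
The left side tends to zero by the choice of $t$. On the right, $\ntr{DR\Sigma}\ge0$ because $\Sigma D$ and $R$ are positive semidefinite. Hence $u\as t>0$.

By \eqref{eq:u} again, with probability one we have, for every rational $\lambda>0$ and its corresponding $t$,
\begin{equation}\label{eq:limit}
\int\frac{\lambda\,dF_{\hS}(s)}{\lambda+s}\to\int\frac{\lambda\,dH(s)}{\lambda+ts}\ge\frac{\lambda}{\lambda+B}.
\end{equation}
By partial fractions, the closed linear span of the functions $s\mapsto\lambda/(\lambda+s)$ is an algebra, so it is all of $C_0[0,\infty)$ by the Stone--Weierstrass theorem. Thus $F_{\hS}$ converges vaguely to a measure $F$ determined by $H$ and $\gamma$. Letting $\lambda\to\infty$ in \eqref{eq:limit} shows that $F$ has mass one, so the convergence is weak. If $H\ne\delta_0$, the limit in \eqref{eq:limit} is less than one, and so $F\ne\delta_0$. \qed

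\end{document}
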